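\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defin}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Dp}{\operatorname{div}_{\Vert}}
\newcommand{\np}{\nabla_{\Vert}}
\newcommand{\NT}{\tilde{\mathcal{N}}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title[Regularity problem under a mixed $L^1-L^\infty$ condition]{A short proof of the equivalence between the Dirichlet and Regularity problem under a mixed $L^1-L^\infty$ condition on $\partial_tA$}
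\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-\Div(A\nabla\cdot)$ be a real elliptic operator on the upper half space with $\int_0^\infty\|\partial_tA(\cdot,t)\|_{L^\infty}dt<\infty$. Ulmer proved that, if also $|\partial_tA|\le C/t$, then solvability of the $L^{p'}$ Dirichlet problem for $L^*$ implies solvability of the $L^p$ Regularity problem for $L$. We give a short proof that treats all $1<p<\infty$ at once and does not need the pointwise bound on $\partial_tA$. It extends Lipschitz data by a single resolvent and computes the image of this extension under $L$ explicitly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\Omega:=\R^n\times(0,\infty)$ with $n\ge1$, and $L:=-\Div(A\nabla\cdot)$. The matrix $A(x,t)$ is real, measurable and possibly nonsymmetric, and for some $\lambda_0\in(0,1]$
\begin{equation}\label{eq:elliptic}
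A\xi\cdot\xi\ge\lambda_0|\xi|^2\quad(\xi\in\R^{n+1}),\qquad |A|\le\lambda_0^{-1}\qquad\text{a.e. in }\Omega.
\end{equation}
Let $u$ solve $Lu=0$ with boundary values $f$. The Dirichlet problem $(\mathrm D)_p^L$ asks for an $L^p$ bound on the nontangential maximal function of $u$ in terms of $f$. The Regularity problem $(\mathrm R)_p^L$ asks for such a bound on $\nabla u$ in terms of the tangential gradient of $f$ (see Definition~\ref{def:problems}).

Ellipticity alone does not make either problem solvable \cite{CFK81}, and the positive results restrict the way $A$ depends on $t$. For $t$-independent matrices both problems are solvable for some exponent, by work of Hofmann, Kenig, Mayboroda and Pipher \cite{HKMP15a,HKMP15b}. For the Dahlberg--Kenig--Pipher class, the Regularity problem was solved in \cite{DHP23,MPT22}, and a shorter proof is in \cite{Fen23}.

The two problems are linked by duality. Kenig and Pipher \cite{KP93} showed that $(\mathrm R)_p^L$ implies $(\mathrm D)_{p'}^{L^*}$, where $L^*:=-\Div(A^T\nabla\cdot)$; see \cite{DFM23} for the present setting. Shen \cite{She07} obtained the converse for operators whose Regularity problem is already known to be solvable for some exponent. Ulmer \cite{Ulm25} proved the converse when $A$ is weakly differentiable in $t$, $|\partial_tA|\le C/t$, and the mixed $L^1-L^\infty$ condition
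\begin{equation}\label{eq:mixed}
\Lambda:=\int_0^\infty\|\partial_tA(\cdot,t)\|_{L^\infty(\R^n)}\,dt<\infty
\end{equation}
holds. The purpose of this note is to give a simpler proof of Ulmer's theorem. The proof also shows that the bound $|\partial_tA|\le C/t$ can be dropped.

\begin{thm}\label{thm:main}
Assume \eqref{eq:elliptic} and \eqref{eq:mixed}, and let $1<p<\infty$. If $(\mathrm D)_{p'}^{L^*}$ is solvable, then so is $(\mathrm R)_p^L$.
\end{thm}

Combining this with the implication of Kenig and Pipher, and with the Dirichlet result of \cite{Ulm23} applied to $L^*$, one recovers the consequences drawn in \cite{Ulm25}.

\begin{cor}
Under \eqref{eq:elliptic} and \eqref{eq:mixed}, the problems $(\mathrm R)_p^L$ and $(\mathrm D)_{p'}^{L^*}$ are equivalent for every $1<p<\infty$. If moreover $|\partial_tA|\le C/t$, they are solvable for some $p>1$.
\end{cor}

\subsection*{Overview of the proof}
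Two substantial results are quoted, and both are also used in \cite{Ulm25}. One is the $L^2$ Kato estimate on $\R^n$ (Proposition~\ref{prop:Kato}). The other is the duality lemma of Kenig and Pipher (Proposition~\ref{prop:duality}), which makes no structural assumption on the coefficients. The latter reduces the theorem to finding an extension $U$ of $f$ for which $LU$ can be paired with functions $v$ whose nontangential maximal function and square function are controlled. We build $U$ in three steps.

In Section~\ref{sec:Carleson} we show that the Kato estimate survives when the coefficients vary with the scale $t$ as in \eqref{eq:mixed}. This takes only Cauchy's formula and Minkowski's inequality. In Section~\ref{sec:extension} we extend a Lipschitz function $f$ by $F=(1+t^2L_\Vert^t)^{-1}f$, where $L_\Vert^t$ is the tangential part of (an average of) $L$ at height $t$. Two applications of the product rule give
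\[
\Div(A\nabla F)=\Div\bG+g,\qquad\text{with }|\bG|^2\,\frac{dxdt}{t}\text{ and }|g|\,dxdt\text{ Carleson measures}.
\]
In Section~\ref{sec:main} we write general data as a finite sum of Lipschitz functions and add up their localized extensions. The exponent $p$ enters only in the last lines, through H\"older's inequality and the maximal theorem.

The closest earlier arguments are those of \cite{Ulm25} and, for $t$-independent matrices with BMO antisymmetric part, of Pasquariello, Pipher and Ulmer \cite{PPU26}. Both rest on $L^p$ area function bounds for a heat semigroup. Here no such bounds are needed, nor are Duhamel's formula, Gaussian estimates, the $L^p$ Kato theory, interpolation of Hardy--Sobolev spaces, or Shen's theorem.

Several ideas are borrowed. Freezing the tangential operator at height $t$ is due to Ulmer \cite{Ulm23,Ulm25}. Comparing $u$ with an adapted extension by duality appears in \cite{MT24,MPT22,PPU26}, and resolvents replace the semigroup in \cite{AEN18}. The use of a Kato-type Carleson measure for the last row of $A$ goes back to \cite{HKMP15a,HKMP15b}. It is classical that holomorphy yields Lipschitz dependence on the coefficients (see \cite{AKM06}), and Lipschitz dependence of the square root is used in the appendix of \cite{Ulm25}. Averaging the coefficients (as in \cite{DPP07}) and Lipschitz truncation (as in \cite{AF88}) are standard devices.

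\section{Preliminaries}

\subsection{Notation and Setting}
Implicit constants depend only on $n$, $\lambda_0$ and $\Lambda$, unless stated otherwise. We use the following notation.
\begin{itemize}
\item $\np$ and $\Dp$ act in $x$ only. $\Delta(x,r)$ is a ball in $\R^n$ and $B(y,s,r)$ is the ball in $\R^{n+1}$ with center $(y,s)$. The Hardy--Littlewood maximal operator on $\R^n$ is $\mathcal M$.
\item With $\Gamma(x):=\{(y,t)\in\Omega:|x-y|<t\}$, we set
\[
\mathcal N(v)(x):=\operatorname*{ess\,sup}_{\Gamma(x)}|v|,\qquad
\mathcal A(H)(x):=\Big(\int_{\Gamma(x)}|H|^2\frac{dydt}{t^{n+1}}\Big)^{1/2},
\]
and $\mathcal S(v):=\mathcal A(t\nabla v)$.
\item For $K\subset\Omega$ we set
\[
\NT_K(H)(x):=\sup_{(y,s)\in\Gamma(x)\cap K}\fint_{B(y,s,s/4)}|H|,\qquad \NT:=\NT_\Omega .
\]
\item A measure $\mu\ge0$ on $\Omega$ is a \emph{Carleson measure} if $\mu(\Delta(x,r)\times(0,r))\le Cr^n$ for all $x$ and $r$. The best constant is $\|\mu\|_{\mathcal C}$.
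\item $\dot W^{1,2}_0(\Omega)$ is the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla\cdot\|_{L^2}$. It consists of the functions with gradient in $L^2(\Omega)$ and zero trace.
\end{itemize}
Carleson's inequality and its quadratic version \cite[Proposition 3 and Theorem 1]{CMS85} read
\begin{align}
\int_\Omega|g||v|\,dxdt&\lesssim\big\||g|\,dxdt\big\|_{\mathcal C}\int_{\R^n}\mathcal N(v)\,dx,\label{eq:Carl1}\\
\int_\Omega|G||H|\,\frac{dxdt}{t}&\lesssim\Big\||G|^2\frac{dxdt}{t}\Big\|_{\mathcal C}^{1/2}\int_{\R^n}\mathcal A(H)\,dx.\label{eq:Carl2}
\end{align}

\begin{defin}\label{def:problems}
For $f\in C_c^\infty(\R^n)$ let $u$ be the weak solution of $Lu=0$ with $\nabla u\in L^2(\Omega)$ and trace $f$. We call $(\mathrm D)_p^L$ solvable if $\|\mathcal N(u)\|_{L^p}\le C\|f\|_{L^p}$ for all such $f$. We call $(\mathrm R)_p^L$ solvable if $\|\NT(\nabla u)\|_{L^p}\le C\|\np f\|_{L^p}$ for all such $f$.
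\end{defin}

As is well known, the same notions result if one changes the aperture of the cones or the size of the balls, takes $L^2$ averages of $\nabla u$, or uses the Haj\l asz norm of $f$.

The following duality lemma comes from \cite{KP95}. It was extended to unbounded domains and nonsymmetric matrices in \cite[Section 4]{DFM23}, and it is stated in this form in \cite[Section 2.1]{Fen23}.

\begin{prop}\label{prop:duality}
Let $1<p<\infty$. Assume only \eqref{eq:elliptic} and that $(\mathrm D)_{p'}^{L^*}$ is solvable. For every compact $K\subset\Omega$ and every vector field $\mathbf H\in L^1_{loc}(\Omega)$ there is a bounded vector field $\mathbf h$ with compact support in $\Omega$ such that
\[
\|\NT_K(\mathbf H)\|_{L^p}\le C\int_\Omega\mathbf H\cdot\mathbf h\,dxdt,
\]
and such that the solution $v\in\dot W^{1,2}_0(\Omega)$ of $L^*v=-\Div\mathbf h$ satisfies
\[
\|\mathcal N(v)\|_{L^{p'}}+\|\mathcal S(v)\|_{L^{p'}}\le C.
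\]
The constant $C$ is independent of $K$ and $\mathbf H$.
\end{prop}

\subsection{Averaging the coefficients}
By \eqref{eq:mixed}, $t\mapsto A(\cdot,t)$ has a representative that is continuous with values in $L^\infty(\R^n)$. Its oscillation on $[t,2t]$ is at most
\begin{equation}\label{eq:gamma}
\gamma(t):=\int_t^{2t}\|\partial_sA(\cdot,s)\|_{L^\infty}ds,\qquad\text{where}\quad\gamma\le\Lambda,\quad\int_0^\infty\gamma(t)\frac{dt}t=\Lambda\log2 .
\end{equation}
Define
\[
\tilde A(x,t):=\fint_t^{2t}A(x,s)\,ds=:\begin{pmatrix}a&b\\c&d\end{pmatrix},
\]
where $a$ is the $n\times n$ block, and regard $b$ and $c$ as vectors in $\R^n$. Then $\tilde A$ satisfies \eqref{eq:elliptic} and is a $C^1$ function of $t$ with values in $L^\infty$. Its derivative, denoted by a prime, is given by $t\tilde A'(t)=2A(2t)-A(t)-\tilde A(t)$. Hence
\begin{equation}\label{eq:average}
\|A(\cdot,t)-\tilde A(\cdot,t)\|_{L^\infty}+t\|\tilde A'(\cdot,t)\|_{L^\infty}\le3\gamma(t).
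\end{equation}

\subsection{Properties of the resolvent}
We call $m\in L^\infty(\R^n;\mathbb C^{n\times n})$ \emph{admissible} if $\operatorname{Re}(m\xi\cdot\bar\xi)\ge\frac12\lambda_0|\xi|^2$ for all $\xi\in\mathbb C^n$ and $|m|\le2\lambda_0^{-1}$.

To apply resolvents to bounded functions we use a weight. For a ball $\Delta=\Delta(x_0,r)$ put
\[
\eta(x):=\Big(1+\varepsilon\frac{|x-x_0|}{r}\Big)^{-n},\qquad\|\phi\|_\Delta:=r^{-n/2}\|\eta\phi\|_{L^2(\R^n)},
\]
where $\varepsilon=\varepsilon(n,\lambda_0)\in(0,1)$ is fixed in the next proof. Then $|\np\eta|\le n\varepsilon\eta/r$ and
\[
\Big(\fint_\Delta|\phi|^2\Big)^{1/2}\lesssim\|\phi\|_\Delta\lesssim\|\phi\|_{L^\infty}.
\]
Any two of these weights are comparable. So the norms $\|\cdot\|_\Delta$ all define the same Hilbert space $\mathcal H$, and we let $\mathcal V:=\{y\in\mathcal H:\np y\in\mathcal H\}$. From now on $r$ always denotes the radius of $\Delta$.

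\begin{lemma}\label{lem:resolvent}
Let $m$ be admissible, $t>0$ and $\phi,\bg\in\mathcal H$. The equation
\[
y-t^2\Dp(m\np y)=\phi+t\Dp\bg
\]
has a unique solution $y\in\mathcal V$, and the following hold.
\begin{enumerate}[(i)]
\item $\|y\|_\Delta+\|t\np y\|_\Delta\lesssim\|\phi\|_\Delta+\|\bg\|_\Delta$ whenever $t\le r$.
\item For $m$ in the interior of the admissible set, $y\in\mathcal V$ is a $C^1$ function of $(t,m,\phi,\bg)$, and it is holomorphic in $(m,\phi,\bg)$.
\item If $m$ is real and $\phi=0$, then $\|y\|_{L^\infty}\lesssim\|\bg\|_{L^\infty}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t\le r$. Since $C_c^\infty$ is dense in $\mathcal V$, the equation is equivalent to
\[
\int y\bar\psi\eta^2+t^2m\np y\cdot\np(\bar\psi\eta^2)=\int\phi\bar\psi\eta^2-t\bg\cdot\np(\bar\psi\eta^2)\qquad(\psi\in\mathcal V).
\]
We have $|t\np\eta|\le n\varepsilon\eta$. So for small $\varepsilon$ the left side is a bounded and coercive form for the norm $\|\eta\psi\|_{L^2}+\|t\eta\np\psi\|_{L^2}$, with uniform constants. The Lax--Milgram lemma gives existence, uniqueness and (i). The form is affine in $t^2m$, so (ii) follows from the Neumann series.

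For (iii), rescale to $t=1$. Moser's local bound \cite[Theorem 8.17]{GT01}, or Sobolev's inequality if $n=1$, gives
\[
\|y\|_{L^\infty(\Delta(x,1))}\lesssim\|y\|_{L^2(\Delta(x,2))}+\|\bg\|_{L^\infty}.
\]
By (i), the right side is $\lesssim\|\bg\|_{L^\infty}$.
\end{proof}

We write $\Theta_t^m\bg$ for the solution with $\phi=0$. Thus
\begin{equation}\label{eq:Theta}
y=\Theta_t^m\bg\quad\Longleftrightarrow\quad y\in\mathcal V\ \text{ and }\ y=t\Dp(\bg+t\,m\np y).
\end{equation}
If $\bg\in L^2$, uniqueness shows that this is the usual solution in $W^{1,2}(\R^n)$. The solution of the Kato problem can be stated as follows.

\begin{prop}[\cite{AHLMT02}]\label{prop:Kato}
For admissible $m$ and $\bg\in L^2(\R^n;\mathbb C^n)$,
\[
\int_0^\infty\|\Theta_t^m\bg\|_{L^2}^2\frac{dt}{t}\le C(n,\lambda_0)\|\bg\|_{L^2}^2 .
\]
\end{prop}

This is the quadratic estimate of \cite{AHLMT02} when $\bg=m\np\psi$ with $\psi\in W^{1,2}$. The general case is equivalent to it. Indeed, by Lax--Milgram, $\Dp\bg=\Dp(m\mathbf e)$ for an $L^2$ limit of gradients $\mathbf e$ with $\|\mathbf e\|_{L^2}\lesssim\|\bg\|_{L^2}$.

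\section{Carleson measure bounds}\label{sec:Carleson}

For a family $(y_t)_{t>0}$ in $\mathcal H$ we write
\[
[y_t]_\Delta:=\Big(\int_0^r\|y_t\|_\Delta^2\frac{dt}t\Big)^{1/2}.
\]
If $[y_t]_\Delta\lesssim1$ for all $\Delta$, then $|y_t(x)|^2\frac{dxdt}t$ is a Carleson measure of norm $\lesssim1$. We first localize the Kato estimate, and then let the coefficients vary.

\begin{lemma}\label{lem:frozen}
For admissible $m$ and $\bg\in L^\infty(\R^n;\mathbb C^n)$, we have $[\Theta_t^m\bg]_\Delta\lesssim\|\bg\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Let $t\le r$ and $y=\Theta_t^m\bg$. By the product rule, $e:=\eta y-\Theta_t^m(\eta\bg)\in W^{1,2}(\R^n)$ solves
\[
e-t^2\Dp(m\np e)=-t(\bg+t\,m\np y)\cdot\np\eta-t\Dp(ty\,m\np\eta).
\]
Testing with $\bar e$ and using Lemma~\ref{lem:resolvent}(i), we get $\|e\|_{L^2}\lesssim\frac tr\|\eta\bg\|_{L^2}$. Together with Proposition~\ref{prop:Kato} for $\eta\bg$, this gives $[\Theta_t^m\bg]_\Delta\lesssim\|\bg\|_\Delta\lesssim\|\bg\|_{L^\infty}$.
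\end{proof}

\begin{lemma}\label{lem:moving}
Let $m(s)$ and $\bg(s)$ be $C^1$ functions of $s>0$ with values in $L^\infty(\R^n)$. Assume that $m(s)$ is real and satisfies \eqref{eq:elliptic} on $\R^n$, and that $\|\bg(s)\|_{L^\infty}\le\lambda_0^{-1}$. Put $\kappa(s):=\|m'(s)\|_{L^\infty}+\|\bg'(s)\|_{L^\infty}$. Then
\[
\big[\Theta_t^{m(t)}\bg(t)\big]_\Delta\lesssim1+\int_0^\infty\kappa(s)\,ds .
\]
\end{lemma}

\begin{proof}
Set $y_t(s):=\Theta_t^{m(s)}\bg(s)$. We claim that
\begin{equation}\label{eq:Cauchy}
[\partial_sy_t(s)]_\Delta\lesssim\kappa(s).
\end{equation}
Fix $s$. If $\kappa(s)=0$, then $\partial_sy_t(s)=0$. Otherwise let $\rho:=\lambda_0/(4\kappa(s))$. For complex $\zeta$ with $|\zeta|<2\rho$, the matrix $m_\zeta:=m(s)+\zeta m'(s)$ is in the interior of the admissible set, and $\bg_\zeta:=\bg(s)+\zeta\bg'(s)$ satisfies $\|\bg_\zeta\|_{L^\infty}\lesssim1$. By Lemma~\ref{lem:resolvent}(ii), the chain rule and Cauchy's formula,
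\[
\partial_sy_t(s)=\frac1{2\pi i}\oint_{|\zeta|=\rho}\Theta_t^{m_\zeta}\bg_\zeta\,\frac{d\zeta}{\zeta^2}.
\]
Minkowski's inequality and Lemma~\ref{lem:frozen} now give \eqref{eq:Cauchy}.

For $t\le r$ we have $\|y_t(t)\|_\Delta\le\|y_t(r)\|_\Delta+\int_0^r\|\partial_sy_t(s)\|_\Delta\,ds$. By Minkowski's inequality again,
\[
[y_t(t)]_\Delta\le[y_t(r)]_\Delta+\int_0^r[\partial_sy_t(s)]_\Delta\,ds ,
\]
and we conclude with Lemma~\ref{lem:frozen} and \eqref{eq:Cauchy}.
\end{proof}

\section{The extension of Lipschitz data}\label{sec:extension}

\begin{prop}\label{prop:extension}
Let $f:\R^n\to\R$ be Lipschitz and compactly supported, with $\|\np f\|_{L^\infty}\le1$. There are $F\in W^{1,2}_{loc}(\Omega)$, a vector field $\bG$ and a function $g$ such that
\begin{equation}\label{eq:structure}
\Div(A\nabla F)=\Div\bG+g\qquad\text{in }\mathcal D'(\Omega),
\end{equation}
and
\begin{enumerate}[(i)]
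\item $|F(x,t)-f(x)|\lesssim t$;
\item $\|\nabla F(\cdot,t)\|_\Delta+\|\bG(\cdot,t)\|_\Delta\lesssim1$ whenever $t\le r$;
\item $|\bG|^2\frac{dxdt}t$ and $|g|\,dxdt$ are Carleson measures of norm $\lesssim1$.
\end{enumerate}
\end{prop}

\begin{proof}
The blocks $a,b,c,d$ of $\tilde A$ are always evaluated at height $t$. Define
\[
\Phi:=\Theta_t^{a}(a\np f),\qquad z:=\Theta_t^{a^T}c,\qquad F:=f+t\Phi,\qquad w:=\partial_tF .
\]
By Lemma~\ref{lem:resolvent}(ii), $\Phi$ and $F$ are $C^1$ functions of $t$ with values in $\mathcal V$, and so is $z$. Define also
\[
Y:=t\partial_t(a\np F)=t\,a'\np F+t\,a\np w,\qquad Z:=c+t\,a^T\np z .
\]

\medskip\noindent\textbf{Step 1: the identity.}
By \eqref{eq:Theta},
\begin{equation}\label{eq:twoequations}
\Dp(a\np F)=\frac\Phi t,\qquad\Dp Z=\frac zt .
\end{equation}
The first equation says that $F=(1-t^2\Dp a\np)^{-1}f$. Differentiate it in $t$, multiply by $t$, and use $w=\Phi+t\partial_t\Phi$. This gives
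\begin{equation}\label{eq:Y}
\Dp Y=\partial_t\Phi-\frac\Phi t=\frac{w-2\Phi}t .
\end{equation}
Now expand
\[
\Div(\tilde A\nabla F)=\Dp(a\np F)+c\cdot\np w+c'\cdot\np F+\Dp(bw)+\partial_t(dw).
\]
Only the first two terms need to be rewritten. By \eqref{eq:twoequations} and \eqref{eq:Y}, the first one equals $\partial_t\Phi-\Dp Y$. For the second, the same equations and the product rule give
\begin{align*}
\Dp(wZ-zY)&=\frac{wz}t-\frac{z(w-2\Phi)}t+Z\cdot\np w-Y\cdot\np z\\
&=\frac{2z\Phi}t+c\cdot\np w-t\,a'\np F\cdot\np z,
\end{align*}
because $a^T\np z\cdot\np w=a\np w\cdot\np z$. The product rule applies since, for each $t$, the functions $w,z$ are in $W^{1,2}_{loc}$, while $Y,Z$ and their divergences are in $L^2_{loc}$. Hence \eqref{eq:structure} holds with
\begin{equation}\label{eq:Gg}
\begin{split}
\bG&:=\big((b+Z)w-(1+z)Y,\ dw+\Phi\big)+(A-\tilde A)\nabla F,\\
g&:=c'\cdot\np F+t\,a'\np F\cdot\np z-\frac{2z\Phi}{t}.
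\end{split}
\end{equation}

\medskip\noindent\textbf{Step 2: the estimates.}
Fix $\Delta$ and let $t\le r$. Parts (i) and (iii) of Lemma~\ref{lem:resolvent} give
\begin{equation}\label{eq:bounded}
\|\Phi\|_{L^\infty}+\|z\|_{L^\infty}+\|\np F\|_\Delta+\|t\np z\|_\Delta\lesssim1 ,
\end{equation}
which proves (i). By \eqref{eq:gamma} and \eqref{eq:average}, Lemma~\ref{lem:moving} applies to the pairs $(a,a\np f)$ and $(a^T,c)$. Therefore
\begin{equation}\label{eq:Carleson}
[\Phi]_\Delta+[z]_\Delta\lesssim1 .
\end{equation}
Equation \eqref{eq:Y} can be written as $w-t^2\Dp(a\np w)=2\Phi+t\Dp(t\,a'\np F)$. So Lemma~\ref{lem:resolvent}(i), \eqref{eq:average} and \eqref{eq:bounded} yield
\begin{equation}\label{eq:w}
\|w\|_\Delta+\|t\np w\|_\Delta+\|Y\|_\Delta\lesssim\|\Phi\|_\Delta+\gamma(t)\lesssim1 .
\end{equation}
In particular $\|\nabla F\|_\Delta\lesssim1$.

The product $Zw$ is handled by a Caccioppoli inequality. For real $\phi\in C_c^\infty(\R^n)$, test $z=t\Dp Z$ with $z\phi^2$ to obtain
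\[
\int\phi^2\,Z\cdot t\np z=-\int z^2\phi^2-2\int z\phi\,Z\cdot t\np\phi\le C\|\phi Z\|_{L^2}\|t\np\phi\|_{L^2},
\]
where we used that $z$ is bounded. By ellipticity and Young's inequality, $Z\cdot t\np z\ge C^{-1}|Z|^2-C$. Hence
\[
\|\phi Z\|_{L^2}\lesssim\|\phi\|_{L^2}+\|t\np\phi\|_{L^2}.
\]
By Fatou's lemma this holds for all $\phi\in W^{1,2}(\R^n)$. The choice $\phi=\eta w$ gives $\|Zw\|_\Delta\lesssim\|w\|_\Delta+\|t\np w\|_\Delta$.

Inserting these bounds and \eqref{eq:average} in \eqref{eq:Gg}, and using the Cauchy--Schwarz inequality for $g$, we find
\[
\|\bG\|_\Delta\lesssim\|\Phi\|_\Delta+\gamma(t),\qquad
\fint_\Delta|g|\,dx\lesssim\frac{\gamma(t)+\|z\|_\Delta\|\Phi\|_\Delta}{t}.
\]
The first bound completes the proof of (ii). Integrating over $0<t<r$ and using \eqref{eq:gamma} and \eqref{eq:Carleson}, we obtain (iii).
\end{proof}

\section{The Regularity problem under the \texorpdfstring{$L^1-L^\infty$}{L1-Linfty} condition}\label{sec:main}

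\subsection{An auxiliary lemma}
If the data vanish outside a set $E$, their extension can be cut off to a tent over $E$.

\begin{lemma}\label{lem:local}
Let $E\subset\R^n$ be bounded and open, and let $f$ be a $1$-Lipschitz function on $\R^n$ that vanishes outside $E$. There is $U\in W^{1,2}(\Omega)$ with trace $f$ such that $\NT(\nabla U)\lesssim\one_E$ and
\begin{equation}\label{eq:local}
\Big|\int_\Omega A\nabla U\cdot\nabla v\,dxdt\Big|\lesssim\int_E\big(\mathcal N(v)+\mathcal S(v)\big)\,dx\qquad\text{for all }v\in\dot W^{1,2}_0(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Take $F,\bG,g$ from Proposition~\ref{prop:extension}. With $\delta(x):=\operatorname{dist}(x,\R^n\setminus E)$, set
\[
\chi(x,t):=\min\Big\{1,\Big(\frac{\delta(x)}t-2\Big)_+\Big\},\qquad U:=\chi F .
\]
The cut-off $\chi$ is supported in the bounded set $T:=\{2t\le\delta(x)\}$, and
\[
|\nabla\chi|\lesssim t^{-1}\one_\Sigma,\qquad\text{where }\Sigma:=\{2t<\delta(x)<3t\}.
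\]
Where $\chi<1$ we have $|f|\le\delta<3t$, and hence $|F|\lesssim t$. It follows that
\[
|U-f|\lesssim t,\qquad|\nabla U|\lesssim(|\nabla F|+1)\one_T .
\]
By Proposition~\ref{prop:extension}(ii), $U$ belongs to $W^{1,2}(\Omega)$, has trace $f$, and satisfies $\NT(\nabla U)\lesssim1$.

If $(y,s)\in\Gamma(x)$ and $(y',t)\in B(y,s,s/4)\cap T$, then $|x-y'|<\frac54s<2t\le\delta(y')$, so $x\in E$. Thus $\NT(\nabla U)$ vanishes outside $E$. For the same reason, $\Gamma(x)$ does not meet $T$ when $x\notin E$.

By \eqref{eq:structure}, we have $\Div(A\nabla U)=\Div\bG_1+g_1$, where
\[
\bG_1:=\chi\bG+FA\nabla\chi,\qquad g_1:=\chi g+(A\nabla F-\bG)\cdot\nabla\chi .
\]
Both are supported in $T$, and we claim that they still satisfy Proposition~\ref{prop:extension}(iii). For $\bG_1$ this holds because $|FA\nabla\chi|\lesssim\one_\Sigma$ and $\int_0^\infty\one_\Sigma(x,t)\frac{dt}t\le\log\frac32$ for every $x$. For $g_1$, put $h:=|\nabla F|+|\bG|$, and note that $(x,t)\in\Sigma$ and $|x-y|<t$ imply $t<\delta(y)<4t$. Averaging over $y\in\Delta(x,t)$ and using Fubini's theorem and Proposition~\ref{prop:extension}(ii), we get
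\[
\int_0^r\!\!\int_\Delta\one_\Sigma\,h\,\frac{dxdt}t\le\int_{2\Delta}\int_{\delta(y)/4}^{\delta(y)}\Big(\fint_{\Delta(y,t)}h(x,t)\,dx\Big)\frac{dt}t\,dy\lesssim r^n .
\]
This proves the claim.

Since $T$ is bounded, the claim implies $\bG_1\in L^2(\Omega)$ and $g_1\in L^1(\Omega)$. Every bounded $v\in\dot W_0^{1,2}(\Omega)$ is the limit, in norm and almost everywhere, of uniformly bounded test functions. So for such $v$,
\[
\int_\Omega A\nabla U\cdot\nabla v\,dxdt=\int_T\big(\bG_1\cdot\nabla v-g_1v\big)\,dxdt .
\]
Apply \eqref{eq:Carl2} with $H=\one_T\,t\nabla v$, and \eqref{eq:Carl1} to $\one_Tv$. The functions $\mathcal A(\one_T\,t\nabla v)$ and $\mathcal N(\one_Tv)$ vanish outside $E$, so we obtain \eqref{eq:local}. A general $v$ is the limit in $\dot W^{1,2}_0(\Omega)$ of its truncations $\max(-j,\min(v,j))$, and truncation increases neither $\mathcal N(v)$ nor $\mathcal S(v)$.
\end{proof}

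\subsection{Proof of Theorem~\ref{thm:main}}
Let $f\in C_c^\infty(\R^n)$ be nonzero, and let $u$ be the solution with data $f$. Put $M:=\mathcal M[|\np f|]$ and $E_k:=\{M>2^k\}$ for $k\in\mathbb Z$. The function $M$ is positive, bounded, lower semicontinuous, and tends to zero at infinity. So the sets $E_k$ are bounded and open, and there are integers $k_0<k_1$ with $\operatorname{supp}f\subset E_{k_0}$ and $E_{k_1}=\emptyset$.

The classical inequality $|f(x)-f(y)|\lesssim|x-y|(M(x)+M(y))$ (see \cite{Haj96}) shows that $f$ is $C2^k$-Lipschitz on $\R^n\setminus E_k$. Let $f_k$ be a $C2^k$-Lipschitz function on $\R^n$ that agrees with $f$ on this set. We may take $f_{k_0}=0$, and necessarily $f_{k_1}=f$. Hence
\[
f=\sum_{k_0\le k<k_1}(f_{k+1}-f_k),
\]
where the $k$-th term is $3C2^k$-Lipschitz and vanishes outside $E_k$. Apply Lemma~\ref{lem:local} to each term, divided by $3C2^k$, then multiply back and add. Since $\sum_k2^k\one_{E_k}\le2M$, we obtain $U\in W^{1,2}(\Omega)$ with trace $f$ such that
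\begin{equation}\label{eq:global}
\NT(\nabla U)\lesssim M,\qquad
\Big|\int_\Omega A\nabla U\cdot\nabla v\,dxdt\Big|\lesssim\int_{\R^n}M\big(\mathcal N(v)+\mathcal S(v)\big)\,dx
\end{equation}
for all $v\in\dot W^{1,2}_0(\Omega)$.

From here on, constants may also depend on $p$ and on the constant in $(\mathrm D)^{L^*}_{p'}$. Fix a compact set $K\subset\Omega$, and take $\mathbf h$ and $v$ from Proposition~\ref{prop:duality} with $\mathbf H=\nabla(u-U)$. Both $u-U$ and $v$ lie in $\dot W_0^{1,2}(\Omega)$. Using first the equation for $v$ and then the equation for $u$, we get
\begin{align*}
\|\NT_K(\nabla(u-U))\|_{L^p}&\lesssim\int_\Omega\nabla(u-U)\cdot\mathbf h\,dxdt=\int_\Omega A\nabla(u-U)\cdot\nabla v\,dxdt\\
&=-\int_\Omega A\nabla U\cdot\nabla v\,dxdt\lesssim\|M\|_{L^p}.
\end{align*}
The last step uses \eqref{eq:global}, H\"older's inequality and the bounds on $v$. Let $K$ increase to $\Omega$, and add the first estimate in \eqref{eq:global}. By the Hardy--Littlewood maximal theorem,
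\[
\|\NT(\nabla u)\|_{L^p}\lesssim\|M\|_{L^p}\lesssim\|\np f\|_{L^p}.
\]
Thus $(\mathrm R)_p^L$ is solvable.\qed

\end{document}
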